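# EFFICIENT PARAMETER ESTIMATES FOR LONG MEMORY SPATIAL PROCESSES

Claude

*Autonomous unpublished manuscript*

The restricted Gaussian likelihood estimator is shown to be asymptotically normal, and efficient for Gaussian data, for spatial processes whose spectral densities may have poles and zeros. The dimension is arbitrary and the sites need not form a grid. For the fractional autoregressive model on an $N\times N$ square, $N(\hat d_N-d)$ has a centered normal limit whenever $d_1,d_2<\frac12$. The error of the Whittle estimator under long memory has exact order $(\operatorname{Log}N)^2/N$, which corrects the published order $(\operatorname{Log}N)^3/N$.

**1. Introduction and main results.** The fractional autoregressive process

$$\xi_t=\sigma\prod_{j=1}^{\nu}(1-\alpha_jB_j)^{-1}(1-B_j)^{-d_j}\varepsilon_t,\qquad t\in\mathbb Z^\nu, \tag{1.1}$$

was studied for $\nu=2$ by Boissy, Bhattacharyya, Li and Richardson [5]. Here $B_j$ is the backward shift in the $j$th index, $|\alpha_j|<1$ and $d_j<\frac12$. For Gaussian data on an $N\times N$ square and $0<d_j<\frac12$, they bounded the error of the Whittle estimator by $O_P((\operatorname{Log}N)^3/N)$. Their normal limit has a random, unobservable centering, and so gives no confidence sets.

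The obstacle is the edge effect described by Guyon [12]. Remedies under short memory are given in [10, 11, 21, 25]. Under long memory, Ludeña and Lavielle [18] control the bias for $\nu\le3$ by tapering, with a loss of efficiency for some singularities. Beran, Ghosh and Schell [3] prove a central limit theorem for approximate least squares in planar two-way fractional ARIMA models, on regions that need not be rectangles.

The exact likelihood has an unbiased score, but is hard to analyze when the spectral density is singular. The increasing domain theory of Mardia and Marshall [19] and Bachoc [2] uses covariance matrices with bounded eigenvalues, which excludes long memory; see [8] for the restricted likelihood. Long memory is covered by Dahlhaus [9], Lieberman, Rosemarin and Rousseau [17], Cohen, Gamboa, Lacaux and Loubes [7], Chong and Mies [6] and Takabatake, Yu and Zhang [22]. These papers treat consecutive observations of a Gaussian time series whose spectral density is differentiable away from the origin.

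This paper gives the likelihood theory in every dimension, for irregular sets of sites, without normality and without any smoothness in the frequency variable. The main tool is a matrix form of Hölder's inequality (Lemma 3.1). The same tool determines the exact behavior of the estimator of [5].

Two cases are treated together. In the *lattice case* the sites lie in $\mathbb Z^\nu$, and $\int$ denotes integration over $\Omega=[-\pi,\pi]^\nu$ with Lebesgue measure normalized to total mass one. In the *continuous case* they lie in $\mathbb R^\nu$, and $\int$ is the Lebesgue integral over $\Omega=\mathbb R^\nu$. Let $\Lambda_n$ be a set of $n$ sites whose mutual distances are at least a fixed $\delta_0>0$, where $n\to\infty$ along any sequence. For a real, even, integrable $g$, put

$$T(g)=\Big(\int e^{i(s-t)\cdot x}g(x)\Big)_{s,t\in\Lambda_n}.$$

The Schatten norm $\|A\|_k$ is the $\ell^k$ norm of the singular values of $A$. The letter $K$ denotes constants independent of $n$.

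The data are $X=\mu+\xi\in\mathbb R^{\Lambda_n}$. The unknown mean $\mu$ lies in a known subspace $M_n$ of dimension $o(n)$. This allows, for instance, arbitrary row and column effects on a square. We assume that $\xi_t=\sum_sa_{ts}\varepsilon_s$ in mean square, where the $\varepsilon_s$ are i.i.d. with mean $0$, variance $1$ and $\kappa=E\varepsilon_s^4-3<\infty$. Every centered Gaussian vector has this form. The covariance matrix of $\xi$ is $T(f_0)$, where $f_0=f_{\theta_0}$ belongs to a family of even spectral densities $f_\theta$, and $\theta_0$ is interior to a compact set $\Theta\subset\mathbb R^p$.

Let the columns of the $n\times m$ matrix $C$ be an orthonormal basis of $M_n^\perp$. Write $S(g)=C'T(g)C$ and $Y=C'X=C'\xi$. Following Patterson and Thompson [20], let $\hat\theta_n$ be any measurable minimizer over $\Theta$ of

$$L_n(\theta)=\frac1{2n}\big[\operatorname{Log}\det S(f_\theta)+Y'S(f_\theta)^{-1}Y\big]. \tag{1.2}$$

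Three conditions are used.

(C1) For almost every $x$, $f_\theta(x)$ is continuous in $\theta$. The function $f^*=\sup_\theta f_\theta$ is integrable. For $f_*=\inf_\theta f_\theta$ and some $\eta\in(0,1]$, $f_*^{-\eta}$ is locally integrable.

(C2) There are a ball $U\subset\Theta$ about $\theta_0$ and a function $H$ with $\int H^qf_0<\infty$, $q=16p(1+1/\eta)$, such that, for almost every $x$, $f_\theta(x)$ is three times continuously differentiable in $\theta\in U$ and

$$f_0\le Hf_\theta,\qquad |\partial_\theta^jf_\theta|\le Hf_0,\qquad \theta\in U,\ 0\le|j|\le3.$$

(C3) Let $\psi=\nabla_\theta\operatorname{Log}f_\theta$ at $\theta_0$. Then $\liminf n^{-1}\|T(g)\|_1>0$ for $g=f_\theta-f_0$, $\theta\ne\theta_0$, and for $g=f_0\,v'\psi$, $v\ne0$.

Conditions (C1) and (C2) allow product, isotropic and seasonal singularities of power type. They exclude poles whose location depends on $\theta$.

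Condition (C3) says that the sites identify the parameter. It can be checked from the fact that $\|T(g)\|_1$ is at least the sum of the moduli of any entries lying in distinct rows and distinct columns. Suppose, in the lattice case, that

$$\liminf n^{-1}|\Lambda_n\cap(\Lambda_n+k)|>0\qquad\text{for every }k\in\mathbb Z^\nu. \tag{1.3}$$

Then (C3) only requires that $f_\theta\neq f_0$ in $L^1$ for $\theta\ne\theta_0$, and that the components of $\psi$ be linearly independent. For example, (1.3) holds almost surely when the sites of growing cubes are deleted independently with any fixed probability less than one. Related conditions, in the Hilbert–Schmidt norm, appear in [2, 11].

THEOREM 1.1. *Under* (C1) *and* (C3), $\hat\theta_n\to\theta_0$ *in probability.*

Put $\bar Z=T(f_0)^{-1/2}\xi$ and $\bar G(h)=T(f_0)^{-1/2}T(f_0h)T(f_0)^{-1/2}$. The normalized Gaussian score and the information per site, for a *known* mean, are

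$$\Delta_{n,i}=\frac{\bar Z'\bar G(\psi_i)\bar Z-\operatorname{Tr}\bar G(\psi_i)}{2\sqrt n},\qquad J_{n,ij}=\frac{\operatorname{Tr}[\bar G(\psi_i)\bar G(\psi_j)]}{2n}.$$

Let $V_n$ be the covariance matrix of $\Delta_n$. The next theorem is the main result.

THEOREM 1.2. *Assume* (C1)–(C3).

(a) *The matrices $J_n$, $V_n$ and, for large $n$, $J_n^{-1}$ are bounded, and*

$$\sqrt n(\hat\theta_n-\theta_0)=J_n^{-1}\Delta_n+o_P(1).$$

*Along any subsequence on which $J_n\to J$ and $V_n\to V$, the limit law is $\mathcal N(0,J^{-1}VJ^{-1})$.*

(b) *If the $\varepsilon_s$ are Gaussian, then $(nJ_n)^{1/2}(\hat\theta_n-\theta_0)\xrightarrow{D}\mathcal N(0,I)$. Moreover, with $\mathbb P_\theta=\mathcal N(\mu,T(f_\theta))$,*

$$\operatorname{Log}\frac{d\mathbb P_{\theta_0+v/\sqrt n}}{d\mathbb P_{\theta_0}}=v'\Delta_n-\tfrac12v'J_nv+o_P(1),\qquad v\in\mathbb R^p.$$

(c) *In the lattice case, suppose that $\xi_t=\sum_sa_{t-s}\varepsilon_s$ is a fixed moving average with spectral density $f_0$, and that*

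$$n^{-1}|\Lambda_n\cap(\Lambda_n+k)|\to1\qquad\text{for every }k\in\mathbb Z^\nu. \tag{1.4}$$

*Then $J_n\to J=\frac12\int\psi\psi'$ and $V_n\to J+\frac\kappa4(\int\psi)(\int\psi)'$.*

Part (b) is local asymptotic normality. By (a) and Le Cam's third lemma, $\hat\theta_n$ is regular and attains the bound in Hájek's convolution theorem ([23], Chapters 3.10 and 3.11). For Gaussian data, therefore, no regular estimator has a better limit law, even if it is given the true mean. Condition (1.4) holds for boxes whose sides tend to infinity at arbitrary relative rates.

For model (1.1), write $\vartheta=(\alpha_1,d_1,\dots,\alpha_\nu,d_\nu)$ and $\theta=(\vartheta,\sigma^2)$. Then $f_\theta=\sigma^2g_\vartheta$, where

$$g_\vartheta(x)=\prod_jg_{\alpha_j,d_j}(x_j),\qquad g_{\alpha,d}(y)=|1-e^{iy}|^{-2d}|1-\alpha e^{iy}|^{-2}.$$

Let $\Sigma(\vartheta)$ be block diagonal with blocks

$$\begin{pmatrix}(1-\alpha_j^2)^{-1}&-\alpha_j^{-1}\operatorname{Log}(1-\alpha_j)\\ -\alpha_j^{-1}\operatorname{Log}(1-\alpha_j)&\pi^2/6\end{pmatrix},$$

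the off-diagonal entry being $1$ when $\alpha_j=0$. Put $\Sigma=\Sigma(\vartheta_0)$.

COROLLARY 1.3. *Consider* (1.1) *in any dimension, with $\Theta$ a compact subset of $\{|\alpha_j|<1,\ -\infty<d_j<\frac12,\ \sigma^2>0\}$. Under* (1.3), *conditions* (C1)–(C3) *hold. Under* (1.4),

$$\sqrt n(\hat\vartheta_n-\vartheta_0)\xrightarrow{D}\mathcal N(0,\Sigma^{-1}),$$

*whatever the value of $\kappa$.*

On an $N\times N$ square the rate is thus $N$, with no logarithm and no centering. Since there is no lower bound on $d_j$, nonstationary models are covered too. Suppose that $d_j<k+\frac12$ for a known positive integer $k$, and that the model is specified through the differences $\prod_j(1-B_j)^k\xi$. Under (1.4), differencing loses $o(n)$ sites, so the corollary applied to the differences gives the same limit.

Now consider the Whittle estimator. Let $\nu=2$, $\Lambda_n=\{1,\dots,N\}^2$, and let $\mu$ be constant. Let $\tilde X$ be the data minus the sample mean. The estimator $\tilde\vartheta_N$ of [5] minimizes

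$$W_N(\vartheta)=N^{-2}\tilde X'T(1/g_\vartheta)\tilde X.$$

Let $\gamma_k$ and $\rho_k$ be the Fourier coefficients of $g_{\alpha,d}$ and $1/g_{\alpha,d}$; formulas are given in (A.1). Define

$$\beta_N(\alpha,d)=\sum_{k\ge1}\min(k,N)\,\gamma_k\nabla_{\alpha,d}\,\rho_k,\qquad b_N(\vartheta)=\Sigma(\vartheta)^{-1}\begin{pmatrix}\beta_N(\alpha_1,d_1)\\ \beta_N(\alpha_2,d_2)\end{pmatrix},$$

and $\omega(d)=\pi^{-1}d\tan\pi d$.

THEOREM 1.4. *Let $\xi$ obey* (1.1). *Let $W_N$ be minimized over a compact subset of $\{|\alpha_j|<1,\ |d_j|<\frac12\}$ having $\vartheta_0=(\alpha_{10},d_{10},\alpha_{20},d_{20})$ in its interior. Then:*

(a) $N(\tilde\vartheta_N-\vartheta_0)-b_N(\vartheta_0)\xrightarrow{D}\mathcal N(0,\Sigma^{-1})$;

(b) $N(\operatorname{Log}N)^{-2}(\tilde\vartheta_N-\vartheta_0)\xrightarrow{P}\Sigma^{-1}\big(0,\omega(d_{10}),0,\omega(d_{20})\big)'$;

(c) $N\big(\tilde\vartheta_N-N^{-1}b_N(\tilde\vartheta_N)-\vartheta_0\big)\xrightarrow{D}\mathcal N(0,\Sigma^{-1})$.

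The limit in (b) is nonzero unless $d_{10}=d_{20}=0$. Part (c) gives confidence sets based on the Whittle estimator.

REMARK 1.5. Theorem 1.2(b) of [5] asserts a nonzero limit for $N(\operatorname{Log}N)^{-3}(\tilde\vartheta_N-\vartheta_0)$. By (b) above that limit is zero, although the upper bound of [5] remains true. The discrepancy can be checked directly. The Cesàro sum estimated in Lemma 4.1 of [5] equals $-8\pi^2N^{-1}\sum_{k\ge1}\min(k,N)\gamma_k\partial_d\rho_k$. Since $\gamma_k\partial_d\rho_k=O(k^{-2}\operatorname{Log}k)$, it is $O(N^{-1}\operatorname{Log}^2N)$. Also, the covariance matrix in Theorem 1.2(a) of [5] should be divided by $(4\pi^2)^2$.

**2. Proof of Theorem 1.1.** All arguments of $T$ and $S$ below are real, even and integrable. Since $v'T(g)v=\int|\sum_tv_te^{it\cdot x}|^2g$, both maps preserve order, and they send almost everywhere positive functions to positive definite matrices. Splitting $g$ into its positive and negative parts gives

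$$\|S(g)\|_1\le\|T(g)\|_1\le n\int|g|. \tag{2.1}$$

The coordinates of $Z=S(f_0)^{-1/2}Y$ are orthonormal linear combinations of the $\varepsilon_s$. Hence Lemma A.1(a) gives, for symmetric $A$,

$$E\,Z'AZ=\operatorname{Tr}A,\qquad\operatorname{var}(Z'AZ)\le(2+|\kappa|)\|A\|_2^2. \tag{2.2}$$

The same holds for $\bar Z$.

The first lemma controls the small eigenvalues on average. Part (a) is an inequality of Ingham's type [15].

LEMMA 2.1. *There are an even, bounded, almost everywhere positive function $w$ and a bounded symmetric set $\Omega_0\subset\Omega$, both independent of $n$, such that:*

(a) $T(w)=I$ *and* $T(w1_{\Omega_0})\ge\frac12I$;

(b) $\operatorname{Tr}S(g)^{-\eta}\le Kn\int_{\Omega_0}g^{-\eta}$ *for every $g>0$, with $K$ independent of $g$.*

PROOF. (a) In the lattice case take $w=1$ and $\Omega_0=\Omega$. Otherwise, choose a nonzero real smooth function $\phi$ supported in $\{|t|<\delta_0/2\}$. Let $w$ be the squared modulus of its Fourier transform, normalized so that $\int w=1$. Being analytic, $w$ is positive almost everywhere. The translates of $\phi$ by the sites have disjoint supports, so Plancherel's theorem gives $T(w)=I$ and $T(|x|^2w)=(\int|x|^2w)I$. Take $\Omega_0=\{x:|x|^2\le2\int|y|^2w(y)\}$.

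(b) Let $z_i$ be orthonormal eigenvectors of $S(g)$, with eigenvalues $\lambda_i$, and put $F_i(x)=|\sum_t(Cz_i)_te^{it\cdot x}|^2$. Then $\int F_ig=\lambda_i$, and $\sum_iF_i\le n$ by Bessel's inequality. By (a) and Hölder's inequality,

$$\frac1{2\sup w}\le\int_{\Omega_0}F_i\le\lambda_i^{\eta/(1+\eta)}\Big(\int_{\Omega_0}F_ig^{-\eta}\Big)^{1/(1+\eta)}.$$

Thus $\lambda_i^{-\eta}\le K\int_{\Omega_0}F_ig^{-\eta}$. Sum over $i$. □

LEMMA 2.2. *Suppose that $\liminf n^{-1}\|T(g)\|_1>0$, and let $b<\infty$. There is $c>0$ such that the following holds for all large $n$. If $u>0$, $\int u\le b$ and $\int|\tilde g-g|\le c$, then $S(u)^{-1/2}S(\tilde g)S(u)^{-1/2}$ has more than $cn$ eigenvalues of modulus greater than $c$.*

PROOF. Let $\|T(g)\|_1\ge an$ for large $n$, where $a>0$. Since $w>0$ almost everywhere, we can write $g=g_1+g_2$ with $|g_1|\le Mw$ for some $M$, and $\int|g_2|\le a/2$. Then $\|T(g_1)\|_\infty\le M$. By (2.1), the $r$ largest singular values of $T(g)$ sum to at most $Mr+an/2$.

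Choose $c$ with $c(2M+b+1)<a/2$, and take $n$ so large that $2(n-m)\le cn$. If the conclusion fails, the matrix in question is $D_1+D_2$, with $\|D_1\|_\infty\le c$ and $\operatorname{rank}D_2\le cn$. Now

$$\|S(u)^{1/2}D_1S(u)^{1/2}\|_1\le c\operatorname{Tr}S(u)\le cbn,\qquad\|T(g-\tilde g)\|_1\le cn,$$

and $T(\tilde g)-CS(\tilde g)C'$ has rank at most $2(n-m)$. So $T(g)$ is a matrix of rank at most $2cn$ plus a matrix of trace norm at most $c(b+1)n$. Its singular values after the first $\lfloor2cn\rfloor$ therefore sum to at most $c(b+1)n$. Hence $\|T(g)\|_1\le2cMn+an/2+c(b+1)n<an$, a contradiction. □

PROOF OF THEOREM 1.1. We use the bracketing method of Wald [24]. Fix $\theta_1\ne\theta_0$. Take $c$ from Lemma 2.2 with $g=f_0-f_{\theta_1}$ and $b=2\int f^*$, and put $c_1=c(c-\operatorname{Log}(1+c))>0$. For $0<\delta<1$, let

$$\Theta_\delta=\{\theta\in\Theta:|\theta-\theta_1|<\delta\},\qquad l=\inf_{\Theta_\delta}f_\theta,\qquad u=\sup_{\Theta_\delta}f_\theta+\delta f_0.$$

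By dominated convergence, $l$ and $u$ tend to $f_{\theta_1}$ in $L^1$ as $\delta\to0$. For $s>0$,

$$\begin{aligned}\operatorname{Log}\frac{\det S(u)}{\det S(l)}&\le\operatorname{Log}\frac{\det(S(u)+sI)}{\det(S(l)+sI)}+\operatorname{Tr}\operatorname{Log}(I+sS(l)^{-1})\\&\le\frac ns\int(u-l)+Kns^\eta.\end{aligned}$$

Here we used the concavity of $\operatorname{Log}\det$, the inequality $\operatorname{Log}(1+y)\le y^\eta/\eta$, and Lemma 2.1(b) with $l\ge f_*$. Fix $s$, and then $\delta$, so that this bound is at most $c_1n/2$ and $\int|u-f_{\theta_1}|\le c$.

Let $A=S(f_0)^{1/2}S(u)^{-1}S(f_0)^{1/2}$, so that $0<A\le\delta^{-1}I$. Monotonicity and (2.2) give

$$\begin{aligned}2n\inf_{\Theta_\delta}[L_n(\theta)-L_n(\theta_0)]&\ge-\tfrac12c_1n-\operatorname{Log}\det A+Z'(A-I)Z\\&=-\tfrac12c_1n+\operatorname{Tr}(A-I-\operatorname{Log}A)+O_P(\sqrt n).\end{aligned}$$

The matrix $A-I$ is similar to $S(u)^{-1/2}S(f_0-u)S(u)^{-1/2}$. The function $y-\operatorname{Log}(1+y)$ is nonnegative, and is at least $c-\operatorname{Log}(1+c)$ when $|y|>c$. By Lemma 2.2 the trace is therefore at least $c_1n$. Thus $P(\hat\theta_n\in\Theta_\delta)\to0$. Finitely many such sets cover the complement in $\Theta$ of any open neighborhood of $\theta_0$. □

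**3. Proof of Theorem 1.2(a) and (b).** Avram [1] bounded the Schatten norms of a Toeplitz matrix by the $L^k$ norms of its symbol. The following weighted version replaces the operator norm estimates used in [6, 9, 17].

LEMMA 3.1. *Let $f>0$ be integrable, with $f^{-\eta}$ locally integrable, and put $G(h)=S(f)^{-1/2}S(fh)S(f)^{-1/2}$.*

(a) *If $k\ge1$ and $q=k(1+1/\eta)$, then*

$$\|G(h)\|_k\le Kn^{1/k}\Big(\int|h|^qf\Big)^{1/q},$$

*where $K$ depends only on $f$, $\eta$, $\nu$ and $\delta_0$.*

(b) *If $h>0$ and both $fh$ and $f/h$ are integrable, then $G(h)^{-1}\le G(1/h)$.*

PROOF. Since $G(1)=I$, for each unit vector $z$ the map $h\mapsto z'G(h)z$ is integration against a probability measure.

(a) Jensen's inequality, applied to each vector of an eigenbasis of $G(h)$, gives $\|G(h)\|_k^k\le\operatorname{Tr}G(|h|^k)$. Evaluate this trace in an eigenbasis $z_i$ of $S(f)$, with eigenvalues $\lambda_i$. With $r=k/q=\eta/(1+\eta)$, Jensen's inequality gives

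$$z_i'G(|h|^k)z_i\le\big(z_i'G(|h|^q)z_i\big)^r=\big(z_i'S(f|h|^q)z_i\big)^r\lambda_i^{-r}.$$

As $r/(1-r)=\eta$, Hölder's inequality for sums yields

$$\operatorname{Tr}G(|h|^k)\le\big(\operatorname{Tr}S(f|h|^q)\big)^r\big(\operatorname{Tr}S(f)^{-\eta}\big)^{1-r}.$$

Apply (2.1) and Lemma 2.1(b).

(b) The inequality $2|ab|\le h|a|^2+|b|^2/h$, used under the integral, gives $2y'z\le y'G(h)y+z'G(1/h)z$. Take $y=G(h)^{-1}z$. □

In the rest of this section $f=f_0$. The choice $C=I$ gives $G=\bar G$.

LEMMA 3.2. *Under* (C1) *and* (C2), *$J_n$ and $V_n$ are bounded, and:*

(a) $-\sqrt n\,\nabla L_n(\theta_0)=\Delta_n+o_P(1)$;

(b) $|\nabla^2L_n(\theta)-J_n|\le K|\theta-\theta_0|+o_P(1)$, *uniformly in $\theta\in U$.*

PROOF. Lemma 3.1(a) gives

$$\|\bar G(\psi_i)\|_2=O(n^{1/2}),\qquad\|\bar G(\psi_i)\|_4=O(n^{1/4}). \tag{3.1}$$

With (2.2), this bounds $J_n$ and $V_n$.

Put $R_\theta=G(f_\theta/f_0)$. Up to a term free of $\theta$,

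$$2nL_n(\theta)=\operatorname{Log}\det R_\theta+Z'R_\theta^{-1}Z.$$

Condition (C2) permits three differentiations under the integral. Since $R_{\theta_0}=I$,

$$-2n\,\partial_iL_n(\theta_0)=Z'G(\psi_i)Z-\operatorname{Tr}G(\psi_i),\qquad 2nE\,\partial_i\partial_jL_n(\theta_0)=\operatorname{Tr}[G(\psi_i)G(\psi_j)].$$

The matrix $C_0=T(f_0)^{1/2}CS(f_0)^{-1/2}$ has orthonormal columns, and $Z=C_0'\bar Z$, $G(h)=C_0'\bar G(h)C_0$. The difference $D=\bar G(\psi_i)-C_0G(\psi_i)C_0'$ has rank at most $2(n-m)=o(n)$, and $\|D\|_4=O(n^{1/4})$ by (3.1). Hence

$$\|D\|_2\le(\operatorname{rank}D)^{1/4}\|D\|_4=o(\sqrt n).$$

By (2.2) this proves (a). It also shows that $E\nabla^2L_n(\theta_0)=J_n+o(1)$.

For (b), take $k=16p$. By (C2) and both parts of Lemma 3.1, the matrices $R_\theta^{-1}$ and $\partial^jR_\theta$, $|j|\le3$, have $\|\cdot\|_k\le Kn^{1/k}$ uniformly on $U$. Each derivative of $2nL_n$ of order two or three is a fixed linear combination of terms $\operatorname{Tr}A$ and $Z'AZ$, where $A$ is a product of $\ell\le7$ of these matrices. Hölder's inequality for Schatten norms gives $\|A\|_{k/\ell}\le Kn^{\ell/k}$. Since $k/\ell\ge2$ and $A$ has order at most $n$,

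$$\|A\|_1\le Kn,\qquad\|A\|_2\le K\sqrt n,\qquad\|A\|_\infty\le Kn^{7/k}.$$

By the first bound, $E\nabla^2L_n$ has Lipschitz constant at most $K$ on $U$. By the second, each entry of $\nabla^2L_n(\theta)$ has variance at most $K/n$. By the third, $\nabla^2L_n$ has Lipschitz constant at most $Kn^{7/k}(1+|Z|^2/n)=O_P(n^{7/k})$.

Choose a net in $U$ of mesh $n^{-8/k}$ with $O(n^{8p/k})=O(n^{1/2})$ points. Chebyshev's inequality and a union bound show that $\nabla^2L_n-E\nabla^2L_n=o_P(1)$ uniformly on the net. The Lipschitz bounds extend this to $U$, and (b) follows. □

PROOF OF THEOREM 1.2(a) AND (b). For $v\ne0$, apply Lemma 2.2 with $C=I$, $u=f_0$ and $\tilde g=g=f_0v'\psi$. It gives $\liminf v'J_nv>0$. Since $J_n$ is bounded and the unit sphere is compact, $J_n^{-1}$ is bounded for large $n$.

By Theorem 1.1, with probability tending to one, $\hat\theta_n$ is interior to $U$ and $\nabla L_n(\hat\theta_n)=0$. Integrate the Hessian along the segment from $\theta_0$ to $\hat\theta_n$. Lemma 3.2 gives

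$$(J_n+o_P(1))\sqrt n(\hat\theta_n-\theta_0)=\Delta_n+o_P(1).$$

By (3.1), $v'\Delta_n$ is a centered quadratic form in the $\varepsilon_s$ whose matrix has $\|\cdot\|_2=O(1)$ and $\|\cdot\|_\infty=O(n^{-1/4})$. Lemma A.1(b) and the Cramér–Wold device complete (a).

In the Gaussian case $V_n=J_n$, and the first assertion of (b) follows by passing to subsequences. The log-likelihood ratio is $-n[L_n(\theta_0+v/\sqrt n)-L_n(\theta_0)]$, with $L_n$ formed from $C=I$ and $Y=\xi$. Its expansion follows from Lemma 3.2. □

REMARK 3.3. Under (C1) and (C2), the second half of (C3) is necessary for $J_n^{-1}$ to be bounded. Suppose that $\|T(f_0v'\psi)\|_1=o(n)$ along a subsequence, and let $r=\eta/(1+\eta)$. Hölder's inequality for Schatten quasi-norms and Lemma 2.1(b) give

$$\|\bar G(v'\psi)\|_r^r\le\big(\operatorname{Tr}T(f_0)^{-\eta}\big)^{1-r}\|T(f_0v'\psi)\|_1^r=o(n).$$

Interpolating with the second bound in (3.1) yields $v'J_nv\to0$ along that subsequence.

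**4. Proof of Theorem 1.2(c) and Corollary 1.3.** Identify real $\ell^2(\mathbb Z^\nu)$ with the space $\mathcal H$ of functions in $L^2(\Omega)$ having real Fourier coefficients. The unit vectors are $e_t=e^{it\cdot x}$. For $a\in\mathcal H$, nonzero almost everywhere, define

$$\mathcal M_a:\mathbb R^{\Lambda_n}\to\mathcal H,\qquad\mathcal M_av=a\sum_tv_te_t.$$

Then $\mathcal M_a'\mathcal M_a=T(|a|^2)$. So $\mathcal U_a=\mathcal M_aT(|a|^2)^{-1/2}$ is an isometry, and $P_a=\mathcal U_a\mathcal U_a'$ is the orthogonal projection onto the range of $\mathcal M_a$.

Put $P_a[h]=\mathcal U_aG(h)\mathcal U_a'$, where $G$ is formed with $f=|a|^2$ and $C=I$. For bounded $h$ this equals $P_ahP_a$, with $h$ acting by multiplication. In particular $P_1[h]$ is $T(h)$ bordered by zeros. If $\hat h_k$ are the Fourier coefficients of $h\in L^2$, then

$$n^{-1}\|P_1[h]\|_2^2=\sum_k\frac{|\Lambda_n\cap(\Lambda_n+k)|}n\,\hat h_k^2\le\int h^2. \tag{4.1}$$

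Under (1.4), the left side tends to $\int h^2$.

LEMMA 4.1. *Assume* (1.4). *Let $f=|a|^2$, and suppose that $\int f^{-\eta}$ and $\int|h|^{2+2/\eta}f$ are finite. Then $h\in L^2$ and $\|P_a[h]-P_1[h]\|_2=o(\sqrt n)$.*

PROOF. Hölder's inequality gives $h\in L^2$. If $\phi\in\mathcal H$ is orthogonal to every $ae_t$, $t\in\mathbb Z^\nu$, then the integrable function $a\bar\phi$ has zero Fourier coefficients, so $\phi=0$. Hence, given $\delta>0$, there is a trigonometric polynomial $\chi\in\mathcal H$ with $\int|1-a\chi|^2<\delta$. By (1.4), $a\chi e_t$ lies in the range of $P_a$ for all but $o(n)$ sites $t\in\Lambda_n$. Both projections have rank $n$, so

$$\|P_a-P_1\|_2^2=2\sum_{t\in\Lambda_n}\|(I-P_a)e_t\|^2\le2\delta n+o(n).$$

This proves the lemma for bounded $h$. In general, let $h_M=h1_{\{|h|>M\}}$. By Lemma 3.1(a) and (4.1), both $n^{-1/2}\|P_a[h_M]\|_2$ and $n^{-1/2}\|P_1[h_M]\|_2$ tend to zero as $M\to\infty$, uniformly in $n$. □

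PROOF OF THEOREM 1.2(c). Take $a=\sum_ka_ke_{-k}$. Then $|a|^2=f_0$, $\xi=\mathcal M_a'\varepsilon$ and $\bar Z'\bar G(h)\bar Z=\varepsilon'P_a[h]\varepsilon$. Let $h=v'\psi$. Lemma 4.1 and (4.1) give $v'J_nv\to\frac12\int h^2$. Lemmas 4.1 and A.1(a) give $v'\Delta_n-\zeta_n(h)\to0$ in mean square, where

$$\zeta_n(h)=\frac1{2\sqrt n}\Big(\varepsilon'P_1[h]\varepsilon-n\int h\Big). \tag{4.2}$$

Every diagonal entry of $T(h)$ is $\int h$. So, by Lemma A.1(a), $\operatorname{var}\zeta_n(h)\to\frac12\int h^2+\frac\kappa4(\int h)^2$. □

PROOF OF COROLLARY 1.3. Write $\Pi(x)=\prod_j|x_j|$. By compactness, $f^*\le K\Pi^{-2\bar d}$ for some $\bar d<\frac12$, and $f_*\ge K^{-1}\Pi^K$. Thus (C1) holds for small $\eta$. On a ball of radius $\delta$, the bounds in (C2) hold with $H=K\Pi^{-3\delta}$, and $\int H^qf_0<\infty$ if $\delta$ is small.

Next, in $L^2$,

$$\operatorname{Log}f_\theta=\operatorname{Log}\sigma^2+2\sum_{j=1}^\nu\sum_{k\ge1}\frac{d_j+\alpha_j^k}k\cos kx_j. \tag{4.3}$$

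These coefficients determine $\theta$. The components of $\psi$ are $2\sum_k\alpha_j^{k-1}\cos kx_j$, $2\sum_kk^{-1}\cos kx_j$ and $\sigma^{-2}$, evaluated at $\theta_0$. They are linearly independent, so (1.3) implies (C3). Parseval's identity gives $J=\operatorname{diag}(\Sigma,(2\sigma_0^4)^{-1})$. Only the last component of $\int\psi$ is nonzero. Hence the $\vartheta$-block of $J^{-1}VJ^{-1}$ is $\Sigma^{-1}$. □

**5. Proof of Theorem 1.4.** Here $n=N^2$. The estimator is scale invariant, so take $\sigma_0=1$ and $f_0=g_{\vartheta_0}$. Both $f_0$ and $1/f_0$ are integrable. Define

$$Q(h)=\tilde X'T(h/f_0)\tilde X,\qquad\tau(h)=\operatorname{Tr}[T(f_0)T(h/f_0)].$$

As in [5], the matrix $T$ of a product $u_1(x_1)u_2(x_2)$ is the Kronecker product of the one-dimensional matrices $T_N(u_1)$ and $T_N(u_2)$. Traces and eigenvalues therefore multiply.

LEMMA 5.1. *If $\int h^{16}/f_0<\infty$, then $Q(h)=\tau(h)+2N\zeta_n(h)+o_P(N)$, $\zeta_n(h)=O_P(1)$, and $Q(h)/n\xrightarrow{P}\int h$.*

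PROOF. Let $a$ be as in the proof of Theorem 1.2(c). Put $\tilde a=1/\bar a$, $A=P_{\tilde a}[h]$ and $\Phi=\mathcal M_{\tilde a}\mathcal M_a'$. Then

$$\xi'T(h/f_0)\xi=\varepsilon'\Phi'A\Phi\,\varepsilon,\qquad\operatorname{Tr}(\Phi'A\Phi)=\tau(h).$$

Lemmas 3.1 and 4.1, with weight $1/f_0$ and $\eta=1$, give

$$\|A\|_\infty\le\|A\|_8=O(N^{1/4}),\qquad\|A-P_1[h]\|_2=o(N).$$

Since $\mathcal M_a'\mathcal M_{\tilde a}=I$, we have $\operatorname{Tr}\Phi=n$. Also $P_{\tilde a}\Phi=\Phi$. By Lemma A.2(a),

$$\|\Phi-P_{\tilde a}\|_2^2=\operatorname{Tr}[T(f_0)T(1/f_0)]-n=O(N\operatorname{Log}N).$$

Let $g$ be either factor of $f_0$. The $N$ eigenvalues of $T_N(g)T_N(1/g)$ are at least $1$, by Lemma 3.1(b) with $f=1$. Their sum is $N+O(\operatorname{Log}N)$, so the largest is $O(\operatorname{Log}N)$. Since $\|\Phi\|_\infty^2$ is the largest eigenvalue of $T(f_0)T(1/f_0)$, we get $\|\Phi\|_\infty=O(\operatorname{Log}N)$. Therefore

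$$\|\Phi'A\Phi-A\|_2\le\|A\|_\infty\|\Phi-P_{\tilde a}\|_2(1+\|\Phi\|_\infty)=o(N).$$

It follows that $\|\Phi'A\Phi-P_1[h]\|_2=o(N)$. By Lemma A.1(a), this is the required expansion with $\xi$ in place of $\tilde X$.

Subtracting the sample mean replaces $\Phi$ by $\Phi-F$, where $F=n^{-1}(\mathcal M_{\tilde a}\mathbf 1)(\mathcal M_a\mathbf 1)'$ and $\mathbf 1$ is the vector of ones. The usual bound for the Fejér kernel gives, for $|d|<\frac12$,

$$N^{-1}\mathbf 1'T_N(g_{\alpha,d}^{\pm1})\mathbf 1\le K\int_0^\pi\min(N,N^{-1}y^{-2})\,y^{\mp2d}\,dy\le KN^{\pm2d}.$$

Thus $\|F\|_1^2=n^{-2}(\mathbf 1'T(f_0)\mathbf 1)(\mathbf 1'T(1/f_0)\mathbf 1)=O(1)$. The matrix of the quadratic form changes by $O(N^{1/4}\operatorname{Log}N)$ in trace norm, so the form changes by $o_P(N)$.

Finally, $\zeta_n(h)=O_P(1)$ by (4.1). As $\Phi'A\Phi-P_1[h]$ has rank at most $2n$, its trace $\tau(h)-n\int h$ is $o(n)$. This proves the last assertion. □

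PROOF OF THEOREM 1.4. We first show consistency. Note that $W_N(\vartheta)=Q(f_0/g_\vartheta)/n$ and that $Q$ is monotone. By Lemma 5.1, $W_N(\vartheta_0)\xrightarrow{P}1$. For $\vartheta_1\ne\vartheta_0$, (4.3) and Jensen's inequality give $\int f_0/g_{\vartheta_1}\in(1,\infty]$. By monotone convergence, there are $M<\infty$ and a neighborhood $U_1$ of $\vartheta_1$ such that $h=\min(M,\inf_{U_1}f_0/g_\vartheta)$ has integral greater than $1$. Then $\inf_{U_1}W_N\ge Q(h)/n\xrightarrow{P}\int h>1$. Compactness gives $\tilde\vartheta_N\xrightarrow{P}\vartheta_0$.

On a ball of small radius $\delta$ about $\vartheta_0$, the third derivatives of $f_0/g_\vartheta$ are bounded by $K|x_1x_2|^{-3\delta}$, to which Lemma 5.1 applies. So the third derivatives of $W_N$ are $O_P(1)$ uniformly on this ball.

Let $\psi$ now denote $\nabla_\vartheta\operatorname{Log}g_\vartheta$ at $\vartheta_0$. By (4.3), $\int\psi=0$ and $\int f_0\nabla^2g_{\vartheta_0}^{-1}=\int\psi\psi'=2\Sigma$. Apply Lemma 5.1 to the first and second derivatives, and evaluate $\tau$ by applying Lemma A.2(a) to each factor. This gives

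$$\nabla^2W_N(\vartheta_0)=2\Sigma+O_P(N^{-1}\operatorname{Log}^3N),$$

$$-\frac N2\nabla W_N(\vartheta_0)=\frac{Q(\psi)}{2N}=\Sigma\,b_N(\vartheta_0)+\zeta_n(\psi)+o_P(1).$$

In the second line we used that the $j$th block of $\tau(\psi)$ is $2\beta_N(\alpha_{j0},d_{j0})(N+O(\operatorname{Log}N))$ and that $\beta_N=O(\operatorname{Log}^2N)$.

With probability tending to one, $\nabla W_N(\tilde\vartheta_N)=0$. Taylor's formula then gives

$$\big[\Sigma+O_P(N^{-1}\operatorname{Log}^3N+|\tilde\vartheta_N-\vartheta_0|)\big]\,N(\tilde\vartheta_N-\vartheta_0)=\Sigma\,b_N(\vartheta_0)+\zeta_n(\psi)+o_P(1).$$

By consistency, this first yields $\tilde\vartheta_N-\vartheta_0=O_P(N^{-1}\operatorname{Log}^2N)$. Substituting back,

$$N(\tilde\vartheta_N-\vartheta_0)=b_N(\vartheta_0)+\Sigma^{-1}\zeta_n(\psi)+o_P(1).$$

By Section 4, $\zeta_n(\psi)$ differs by $o_P(1)$ from the $\vartheta$-part of $\Delta_n$, so it converges in law to $\mathcal N(0,\Sigma)$. This proves (a). Part (b) follows from Lemma A.2(b). By Lemma A.2(c), $b_N(\tilde\vartheta_N)-b_N(\vartheta_0)=O_P(N^{-1}\operatorname{Log}^5N)$, which gives (c). □

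## APPENDIX

The first lemma is of a known type (see, e.g., [4]). A proof is included to cover the exact hypotheses used above.

LEMMA A.1. *Let $A$ and $A_n$ be real symmetric operators of finite rank on $\ell^2$.*

(a) $E\,\varepsilon'A\varepsilon=\operatorname{Tr}A$, $E|\varepsilon'A\varepsilon|\le\|A\|_1$ *and* $\operatorname{var}(\varepsilon'A\varepsilon)=2\|A\|_2^2+\kappa\sum_sA_{ss}^2$.

(b) *If $\|A_n\|_2=O(1)$, $\|A_n\|_\infty\to0$ and $\operatorname{var}(\varepsilon'A_n\varepsilon)\to v$, then $\varepsilon'A_n\varepsilon-\operatorname{Tr}A_n\xrightarrow{D}\mathcal N(0,v)$.*

PROOF. Part (a) follows by diagonalizing $A$ and, for the variance, by expanding the square.

For (b), part (a) allows us to truncate, so that $A=A_n$ is a finite matrix. Let $L$ be its strictly lower triangular part. Each row of $A$ has Euclidean norm at most $\|A\|_\infty$. Given $j$, we can therefore cut the indices into at most $j$ consecutive blocks, in each of which the squared row norms sum to at most $\|A\|_2^2/j+\|A\|_\infty^2$. The part of $L$ below the diagonal blocks is a sum of at most $j$ rectangular submatrices of $A$, and the rest is block diagonal. Hence

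$$\|L\|_\infty\le j\|A\|_\infty+\big(\|A\|_2^2/j+\|A\|_\infty^2\big)^{1/2},$$

and so $\|L\|_\infty\to0$.

Put $y=L\varepsilon$. The centered form is the sum of the martingale differences $A_{ss}(\varepsilon_s^2-1)+2\varepsilon_sy_s$. Their conditional variances add up to

$$(2+\kappa)\sum_sA_{ss}^2+4E(\varepsilon_s^3)\sum_sA_{ss}y_s+4|y|^2.$$

The mean of this quantity tends to $v$, and its variance is at most $K\|L\|_\infty^2\|A\|_2^2\to0$.

The terms $A_{ss}(\varepsilon_s^2-1)$ satisfy Lindeberg's condition, because $\max|A_{ss}|\to0$, $\sum A_{ss}^2=O(1)$ and $E\varepsilon_s^4<\infty$. So do the terms $2\varepsilon_sy_s$, because $\sum_sE(\varepsilon_sy_s)^4\le K\|A\|_\infty^2\|A\|_2^2$. Hence their sums satisfy it too. A martingale array that satisfies Lindeberg's condition, and whose conditional variance tends in probability to a constant $v$, has the limit law $\mathcal N(0,v)$ ([13], Section 3.2). □

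Trace expansions from explicit fractional autocovariances, as in the next lemma, were used by Lieberman and Phillips [16].

LEMMA A.2. *Let $g=g_{\alpha,d}$, and let $\partial^j$ denote a derivative in $(\alpha,d)$. Locally uniformly in $|\alpha|<1$, $|d|<\frac12$:*

(a) *for $|j|\le2$,*

$$\operatorname{Tr}[T_N(g)T_N(\partial^jg^{-1})]=N\int g\,\partial^jg^{-1}-2\sum_{k\ge1}\min(k,N)\gamma_k\partial^j\rho_k,$$

*and the last sum is $O(\operatorname{Log}^{|j|+1}N)$;*

(b) $\beta_N(\alpha,d)=(0,\omega(d))'\operatorname{Log}^2N+O(\operatorname{Log}N)$;

(c) *the first derivatives of $\beta_N$ are $O(\operatorname{Log}^3N)$.*

PROOF. By Hosking [14], the Fourier coefficients of $|1-e^{iy}|^{-2d}$ are $c_0(d)=\Gamma(1-2d)/\Gamma(1-d)^2$ and

$$c_{\pm k}(d)=s(d)\frac{\Gamma(k+d)}{\Gamma(k+1-d)},\quad k\ge1,\qquad s(d)=\frac{\Gamma(1-2d)\sin\pi d}\pi.$$

Consequently

$$\begin{aligned}\gamma_k&=(1-\alpha^2)^{-1}\sum_{l\in\mathbb Z}\alpha^{|l|}c_{k-l}(d),\\ \rho_k&=(1+\alpha^2)c_k(-d)-\alpha\big(c_{k-1}(-d)+c_{k+1}(-d)\big).\end{aligned} \tag{A.1}$$

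These expressions are holomorphic for complex $|\alpha|<1$ and $|\operatorname{Re}d|<\frac12$. For $|l|\le k/2$, Stirling's formula gives $k^{1-2d}c_{k-l}(d)=s(d)+O((1+|l|)/k)$. The remaining terms of the series are exponentially small in $k$. So, locally uniformly in this complex domain,

$$k^{1-2d}\gamma_k=\frac{s(d)}{(1-\alpha)^2}+O(k^{-1}),\qquad k^{1+2d}\rho_k=s(-d)(1-\alpha)^2+O(k^{-1}).$$

By Cauchy's estimates, each derivative of the two left sides is bounded in $k$. The reflection formula gives $s(d)s(-d)=-\omega(d)$. For real parameters it follows that

$$|\partial^i\gamma_k\,\partial^j\rho_k|\le Kk^{-2}\operatorname{Log}^{|i|+|j|}(k+1), \tag{A.2}$$

$$\gamma_k\partial_\alpha\rho_k=O(k^{-2}),\qquad\gamma_k\partial_d\rho_k=2\omega(d)k^{-2}\operatorname{Log}k+O(k^{-2}). \tag{A.3}$$

One of $g$ and $\partial^jg^{-1}$ lies in $L^r$ for some $r>1$, and the other lies in $L^{r'}$ for every finite $r'$. Their convolution is therefore continuous. Its Fourier series converges absolutely by (A.2), and evaluation at zero gives $\sum_{k\in\mathbb Z}\gamma_k\partial^j\rho_k=\int g\,\partial^jg^{-1}$. The trace in (a) equals $\sum_{k\in\mathbb Z}(N-\min(|k|,N))\gamma_k\partial^j\rho_k$, which proves the identity. All the remaining assertions follow from (A.2), (A.3) and

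$$\sum_{k\ge1}\min(k,N)\frac{\operatorname{Log}^rk}{k^2}=\frac{\operatorname{Log}^{r+1}N}{r+1}+O(\operatorname{Log}^rN),\qquad r=0,1,2.\qquad\square$$
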